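# Hypersimplices, Matrix Factorizations, and Eigenvector Coordinates for Lax Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvectors of a rational $m\times m$ matrix function with $k$ simple poles and $k$ simple zeros. For $k=2$, Dzhamay arranged them on a cube whose faces give coordinate systems and generating functions. For arbitrary $k$ we replace the cube by a graph attached to a hypersimplex, and we express the generating function of every refactorization through the minors of one matrix. Our main result lists, for all $k$ and $m$ and generic zeros and poles, all coordinate systems that can be formed from the $4k$ eigenvectors at these points. It also decides which choices of $2k$ eigenvectors are algebraically independent. Already for $k=2$ there are $30$ coordinate systems, or $56$ when $m=2$, of which the faces of the cube are six.

## 1. Introduction

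The discrete integrable systems of Moser and Veselov [MV] and the isomonodromy transformations of Borodin [Bor] act on a Lax matrix by moving a factor from one side to the other. This factor is built from eigenvectors at the zeros and poles of the matrix. One therefore wants to know how these eigenvectors are related, and which of them can serve as coordinates.

For products of two elementary factors, Dzhamay [D2] placed the eight eigenvectors at the vertices of a cube. Each face is a coordinate system, and it carries a generating function for the opposite face which recovers the Lagrangian of [D1]. The case of more factors was left open there.

We treat any number $k$ of factors. The diagram and the generating functions extend to the hypersimplex, although for $m\ge k\ge3$ the eigenvectors at the zeros and poles no longer suffice to reproduce the face formula. The harder question concerns coordinates. There is a column and a row eigenvector at each of the $2k$ singular points. Select $k+r$ columns and $k-r$ rows, let $n$ be the number of points where both are selected, and let $\rho=r \bmod m$. We prove that the selected vectors are independent exactly when $n\ge\rho(m-\rho)$. They are birational coordinates exactly when $\rho=0$ and $n\le1$, or $\rho\equiv\pm1$ and $n=m-1$.

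Several ingredients come from earlier work.

- Reconstruction from all left, or all right, eigenvectors is classical [BGR, Kat], as is the use of Loewner matrices in two-sided interpolation.
- Modifications of bundles and their $\tau$-functions were used in this setting by Arinkin and Borodin [AB]. Hypersimplices organize the Hirota equation in the work of Doliwa [Dol].
- The exchange of two factors is known to be a symplectic Yang–Baxter map [GV, RV].
- Our counts extend two results of linear algebra: the number $n!$ in Friedland's inverse eigenvalue problem [Fri, KRW], and the degree of the Grassmannian in pole placement [BB]. Simultaneous pole placement was studied by Ghosh [Gho]; we prove the version we need.

Section 2 fixes notation. Section 3 constructs the diagram and its generating functions. Section 4 classifies the coordinate systems.

## 2. Preliminaries

### 2.1. Lax matrices and their eigenvectors

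Let $V=\mathbb C^m$ with $m\ge2$, and let $V^\dagger$ be the space of rows. Let $N=P\sqcup Z$ with $|P|=|Z|=k$, and fix distinct points $t_s\in\mathbb C$, $s\in N$. We write a Lax matrix as $L_0A(z)$ with $A(\infty)=\mathbf 1$. The constant $L_0$ only changes some eigenvectors by a fixed linear map, so we omit it. Let $\mathcal M$ be the space of matrices
$$A(z)=\mathbf 1+\sum_{i\in P}\frac{a_ib_i}{z-t_i},\qquad \det A(z)=\frac{\prod_{j\in Z}(z-t_j)}{\prod_{i\in P}(z-t_i)},$$
where $a_i\in V$ and $b_i\in V^\dagger$. Then $A^{-1}=\mathbf 1-\sum_{j\in Z}c_jd_j/(z-t_j)$. The *eigenvectors* at $s$, taken up to scale, are the column $v_s$ and the row $h_s$, where $(v_i,h_i)=(a_i,b_i)$ and $(v_j,h_j)=(c_j,d_j)$.

Put $C_{ji}=d_ja_i/(t_i-t_j)$. The map $A\mapsto(a_i,d_j)$ identifies $\mathcal M$ with the open set $\det C\neq0$ in a product of $2k$ projective spaces [Kat]. Its inverse is given by
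$$A=\mathbf 1+X(z-\Lambda)^{-1}Y,\qquad A^{-1}=\mathbf 1-X(z-\Lambda^\times)^{-1}Y,\qquad \Lambda^\times=\Lambda-YX. \tag{2.1}$$
Here $X=(a_i)$, $Y=C^{-1}(d_j)$, $\Lambda=\operatorname{diag}(t_i)$, and $\Lambda^\times=C^{-1}\operatorname{diag}(t_j)C$. Conversely, any triple $(\Lambda,X,Y)$ for which $\Lambda$ and $\Lambda^\times$ have these spectra defines a point of $\mathcal M$, since $\det A=\det(z-\Lambda^\times)/\det(z-\Lambda)$.

Let $u_s,w_s$ be right and left eigenvectors of $\Lambda$ or $\Lambda^\times$ for the eigenvalue $t_s$. Then $v_s=Xu_s$ and $h_s=w_sY$, and the residue at $t_s$ is $\pm v_sh_s/(w_su_s)$. For $i\in P$ and $j\in Z$,
$$w_iu_j=\frac{h_iv_j}{t_i-t_j},\qquad w_ju_i=\frac{h_jv_i}{t_i-t_j},\qquad w_su_{s'}=0\ \text{ for } s\ne s' \text{ both in } P \text{ or both in } Z. \tag{2.2}$$
For generic $A$ all minors of $C$ are nonzero, since $C$ specializes to a Cauchy matrix. Any $k$ of the $u_s$, and any $k$ of the $w_s$, are then independent.

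An *elementary divisor* with pole $t_i$ and zero $t_j$ is a matrix
$$B(z)=\mathbf 1+\frac{t_i-t_j}{z-t_i}\,\frac{p\,q}{qp},\qquad p\in V,\ q\in V^\dagger .$$
We write $[p]_q=p/(qp)$.

### 2.2. Associated vector bundles

The sheaves $\mathcal O^m$ and $A\mathcal O^m$ of rational vector functions agree away from the $t_s$. At $t_s$ one contains the other with colength one; call them $G_s^+\supset G_s^-$. The larger one is $A\mathcal O^m$ at a pole and $\mathcal O^m$ at a zero.

For $S\subset N$, let $G_S$ be the bundle on $\mathbb P^1$ equal to $G_s^+$ for $s\in S$ and to $G_s^-$ for $s\notin S$. It has degree $|S|-k$. It carries a framing at $\infty$, a hyperplane in the fibre at each $s\in S$, and a line in the fibre at each $s\notin S$.

Bundles of a given degree with such decorations form an irreducible moduli stack. Elementary modifications along the lines and hyperplanes are reversible, so they identify these stacks and take generic objects to generic objects. By §2.1, $\mathcal M$ is dense in the stack for $S=Z$. Hence, *for generic $A$, each $G_S$ is generic together with its decorations*. In particular it is balanced: the degrees of its line summands differ by at most one.

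## 3. The Hypersimplex Diagram and Its Generating Functions

### 3.1. The diagram

Let $A$ be generic. Let $W\subset\mathbb C^N$ be the row space of $(\mathbf 1\,|\,C)$, with columns indexed by $Z\sqcup P$, and let $\tau_I$, $|I|=k$, be the maximal minors. For $x\in W^\perp$ and $y\in W$ put $p(x)=\sum_{P}x_ia_i$ and $q(y)=\sum_{Z}y_jd_j$. The definition of $C$ gives
$$q(y)\,p(x)=\sum_{s\in N}t_s\,y_sx_s. \tag{3.1}$$

For $|U|=k+1$, Cramer's rule gives a vector $x^U\in W^\perp$ supported on $U$, with entries $\pm\tau_{U-s}$. For $|T|=k-1$ it gives a vector $y^T\in W$ vanishing on $T$, with entries $\pm\tau_{T+s}$. Put $p_U=p(x^U)$ and $q_T=q(y^T)$.

The *diagram* is the bipartite graph with vertices $p_U,q_T$ and an edge whenever $T\subset U$. For $k=2$ it is the cube.

Its edges correspond to the edges of the hypersimplex $\Delta(k,2k)$, whose vertices are the $k$-subsets of $N$. To an oriented edge $e:I\to J=I-j+i$ we attach $p_e=p_{I\cup J}$ and $q_e=q_{I\cap J}$. Let $B_e$ be the elementary divisor with these vectors, pole $t_i$ and zero $t_j$. Reversing $e$ inverts $B_e$.

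**Theorem 3.1.**

1. For $e:I\to J=I-j+i$ we have $q_ep_e=\pm(t_i-t_j)\tau_I\tau_J$.
2. For distinct $i,j,l\notin T$, with normalization by $q_T$,
$$(t_j-t_i)[p_{T+i+j}]+(t_l-t_j)[p_{T+j+l}]+(t_i-t_l)[p_{T+l+i}]=0 .$$
The same relation holds for the rows $q_{U-i-j},q_{U-j-l},q_{U-l-i}$ normalized by $p_U$.
3. The product of the $B_e$ along a closed path is $\mathbf 1$. The $(k!)^2$ shortest paths from $Z$ to $P$ give all factorizations of $A$ into $k$ elementary divisors. Up to scale, $a_i=p_{Z+i}$, $d_j=q_{Z-j}$, $b_i=q_{P-i}$ and $c_j=p_{P+j}$.

*Proof.* The supports of $y=y^T$ and $x=x^{T+i+j}$ meet in $\{i,j\}$, and $y_ix_i+y_jx_j=0$. So (3.1) gives (1).

Rescale $x$ to a vector $x^{ij}$ with $y_jx^{ij}_j=1$, and put $\xi_{ij}=p(x^{ij})$. Then $q_T\xi_{ij}=t_j-t_i$. The vector $x^{ij}+x^{jl}+x^{li}\in W^\perp$ is supported on $T$, so it is zero. This proves the first relation in (2). The second follows by exchanging $W$ and $W^\perp$.

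Every 2-face of the hypersimplex is a triangle whose edges share either $q_T$ or $p_U$. In the first case, partial fractions and (2) give
$$\Big(\mathbf 1+\frac{\xi_{ij}q_T}{z-t_j}\Big)\Big(\mathbf 1+\frac{\xi_{jl}q_T}{z-t_l}\Big)=\mathbf 1+\frac{\xi_{il}q_T}{z-t_l}.$$
The second case is the transpose. The 2-skeleton of a convex polytope is simply connected, so the product along every closed path is $\mathbf 1$.

The product along a shortest path from $Z$ to $P$ therefore does not depend on the path, and it lies in $\mathcal M$. Varying the first edge shows that it has the eigenvectors $a_i,d_j$, so it equals $A$. Varying the last edge identifies $b_i$ and $c_j$. Finally, the first factor of any factorization is determined by its pole and zero through $a_i$ and $d_j$. By induction there is only one factorization for each ordering of the poles and of the zeros. ∎

### 3.2. Generating functions

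On each edge $e:I\to I-j+i=J$ we may choose $p_e$ or $q_e$ as the position variable. To these two choices we attach
$$\theta_e^p=(t_i-t_j)\frac{q_e\,\mathrm dp_e}{q_ep_e},\qquad S_e^p=t_i\log\tau_I-t_j\log\tau_J,$$
$$\theta_e^q=(t_j-t_i)\frac{\mathrm dq_e\,p_e}{q_ep_e},\qquad S_e^q=t_j\log\tau_I-t_i\log\tau_J .$$

**Theorem 3.2.** For every closed path and all choices $\epsilon(e)\in\{p,q\}$,
$$\sum_e\theta_e^{\epsilon(e)}=\mathrm d\sum_eS_e^{\epsilon(e)} .$$

*Proof.* By Theorem 3.1(1), the form $\theta_e^\epsilon-\mathrm dS_e^\epsilon$ does not depend on $\epsilon$. It changes sign when $e$ is reversed, so it suffices to treat triangles. On a triangle with common $p_U$, choose $\epsilon=p$ throughout. The forms then sum to zero by Theorem 3.1(2), and the $S_e^p$ telescope. On a triangle with common $q_T$, choose $\epsilon=q$. ∎

Two factorizations of $A$ form a closed path, so this gives the generating function of the passage between them. For $k=2$, take the four-edge path around a vertex of the octahedron $\Delta(2,4)$, with alternating choices. Up to a constant, the result is a face function of [D2].

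On the cube, the gradients of a face function are the eigenvectors of the opposite face. This feature does not persist.

**Proposition 3.3.** Let $m\ge k\ge3$. There is no locally defined $GL(V)$-invariant holomorphic function $S(a,d)$ satisfying $\partial S/\partial a_i=\lambda_ib_{\sigma(i)}$ and $\partial S/\partial d_j=\mu_jc_{\kappa(j)}$, with nonzero factors $\lambda_i,\mu_j$ and permutations $\sigma,\kappa$.

*Proof.* Put $K=C^{-1}$, so that $b_i=\sum_j K_{ij}d_j$ and $c_j=\sum_i a_iK_{ij}$. Invariance gives $\sum a_i\,\partial_{a_i}S=\sum\partial_{d_j}S\,d_j$, and hence $\lambda_iK_{\sigma(i)j}=\mu_jK_{i\kappa(j)}$.

The entries of $K$ are independent variables. Comparing cross-ratios of four entries shows that $\sigma$ and $\kappa$ preserve every two-element set. Since $k\ge3$, both are the identity, and all the factors are equal.

Thus $\mathrm dS$ is a nonzero multiple of $\beta=\operatorname{tr}\big(C^{-1}\mathrm d(C\Lambda-\Lambda'C)\big)$, where $\Lambda'=\operatorname{diag}(t_j)$. This forces $\beta\wedge\mathrm d\beta=0$. Number the zeros so that $\Lambda+\Lambda'$ is not scalar. At $C=\mathbf 1$, the form $\beta\ne0$ involves only diagonal differentials, while $\mathrm d\beta=-\operatorname{tr}((\Lambda+\Lambda')\,\mathrm dC\wedge\mathrm dC)\neq0$ involves only off-diagonal ones. This is a contradiction. ∎

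## 4. Eigenvector Coordinate Systems

### 4.1. The classification

A *selection* is a pair $\mathcal C,\mathcal R\subset N$ with $|\mathcal C|=k+r$ and $|\mathcal R|=k-r$. It defines a map between varieties of equal dimension,
$$\pi:\mathcal M\to(\mathbb PV)^{\mathcal C}\times(\mathbb PV^\dagger)^{\mathcal R},\qquad A\mapsto\big((v_s)_{s\in\mathcal C},(h_s)_{s\in\mathcal R}\big).$$
Let $\deg\pi$ be the number of points in a generic fibre. The selection is a *coordinate system* if $\deg\pi=1$.

Call a point *double*, *single* or *free* if two, one or none of its eigenvectors are selected. Let $D$ be the set of double points, and let $\Phi=\Phi_+\sqcup\Phi_-$ be the set of free poles and free zeros. Put $n_\pm=|\Phi_\pm|$, so that $n=|D|=n_++n_-$. Let $F_\pm$ be the monic polynomials whose roots are the points of $\Phi_\pm$. Finally, let $\rho\in\{0,\dots,m-1\}$ be the residue of $r$ modulo $m$.

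**Theorem 4.1.** Let $m\ge2$, and let the points $t_s$ be generic.

1. The map $\pi$ is dominant if and only if $n\ge\rho(m-\rho)$. In that case $\deg\pi$ is at least the Plücker degree of $\operatorname{Gr}(\rho,m)$.
2. If $\rho=0$, then $\deg\pi\le n!$, with equality if and only if $n\le m$.
3. The selection is a coordinate system if and only if
$$\rho=0\ \text{ and }\ n\le1,\qquad\text{or}\qquad \rho\in\{1,m-1\}\ \text{ and }\ n=m-1 .$$

For $m>k$ this gives exactly $(k^2+1)\binom{2k}{k}$ coordinate systems. For $k=2$ they are the six faces of the cube and $24$ further selections. When $k=m=2$ there are $26$ more, with $r\ne0$.

The rest of this section proves the theorem. We use throughout that all points in a generic fibre of a dominant $\pi$ are generic in $\mathcal M$, and that $\mathrm d\pi$ is invertible at them.

### 4.2. Reduction to three parameters

**Lemma 4.2.** For fixed $m$, the degree depends only on $\rho,n_+,n_-$. Denote it by $\delta(\rho;n_+,n_-)$. It is unchanged under $n_+\leftrightarrow n_-$ and under $\rho\mapsto-\rho$.

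*Proof.* Regard $A$ as a rational map between two copies of $\mathcal O^m$, and fix generic values of the selected vectors. Modify the source downwards along the selected rows at poles, and upwards along the columns at single zeros. Modify the target downwards along the selected rows at zeros, and upwards along the columns at single poles. This gives framed bundles $E_1$ and $E_2$ of degrees $r-n_-$ and $r-n_+$.

At a single point, $A$ has the required singularity and eigenvector exactly when $A:E_1\to E_2$ is a local isomorphism. At a double point it must in addition send a given line $x_s\subset E_1|_{t_s}$ to a given line $y_s\subset E_2|_{t_s}$. At a pole, $x_s$ is the kernel of $E_1|_{t_s}\to V$ and $y_s=a_s$. At a zero, $x_s=c_s$ and $y_s$ is the kernel of $E_2|_{t_s}\to V$.

The fibre of $\pi$ thus consists of the framing-preserving maps $E_1\dashrightarrow E_2$ that have elementary poles and zeros at the free points, are isomorphisms elsewhere, and send each $x_s$ to $y_s$. By §2.2, the data $(E_1,x_s)$ and $(E_2,y_s)$ are generic. They are independent because they involve disjoint sets of selected vectors.

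This problem no longer involves the single points, or whether a double point is a pole or a zero. Twisting both bundles by $\mathcal O(1)$ replaces $r$ by $r+m$. The two symmetries come from $A\mapsto A^{-1}$ and from transposition. ∎

Every triple $(\rho;n_+,n_-)$ is realized by a *standard selection*, with $k=n+\rho$ and $r=\rho$. It has $n_-$ double poles and $n_+$ double zeros, and it selects the columns at $\rho$ single poles and $\rho$ single zeros. For the empty selection we get $\delta(0;0,0)=1$.

**Lemma 4.3.** The function $\delta$ is nondecreasing in $n_+$ and in $n_-$.

*Proof.* Add a double pole at a generic point $t_0$ and a free zero at $t_0+\varepsilon$. Consider the products $B_\varepsilon A$, where $B_\varepsilon$ is the elementary divisor with this pole and zero and with vectors $p,q$. Distinct data $(A,p,q)$, with $p$ and $q$ taken up to scale, give distinct products.

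The selected eigenvectors of $B_\varepsilon A$ are holomorphic in $\varepsilon$, and at $\varepsilon=0$ they equal $(\pi(A),p,qA(t_0))$. This limit map has degree $\deg\pi$, and its nondegenerate solutions persist for small $\varepsilon$. This proves the claim for $n_-$, and inversion gives it for $n_+$. ∎

Note that on the solutions just constructed, the residue at $t_0$ tends to zero with $\varepsilon$.

### 4.3. The case $\rho=0$

*Proof of Theorem 4.1(2).* Take the standard selection, so that $k=n$ and $\mathcal C=\mathcal R=D$. Fix generic $v_s,h_s$ for $s\in D$, and let $\Gamma=(h_sv_{s'})$. By (2.2), the matrix $\mathbb L=(w_su_{s'})$ is determined by $\Gamma$, except for its diagonal entries $\nu_s$.

Let $\mathbf t=\operatorname{diag}(t_s)_{s\in D}$, and let $\Pi_P,\Pi_Z$ be the coordinate projectors. In the basis $u_s$,
$$X=(v_s),\quad Y=\mathbb L^{-1}(h_s),\quad \mathbb L\Lambda=\mathbf t\mathbb L+\Pi_Z\Gamma,\quad \mathbb L\Lambda^\times=\mathbf t\mathbb L-\Pi_P\Gamma .$$
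Conversely, for any $\nu$ with $\det\mathbb L\ne0$ these formulas define a triple as in (2.1), with the prescribed eigenvalues and eigenvectors at $D$. Distinct $\nu$ give distinct residues. Write
$$\det\big((z-\mathbf t)\mathbb L-\Pi_Z\Gamma\big)=\hat F_+(z)\prod_{D\cap P}(z-t_s),\qquad \det\big((z-\mathbf t)\mathbb L+\Pi_P\Gamma\big)=\hat F_-(z)\prod_{D\cap Z}(z-t_s).$$
The polynomials $\hat F_\pm$ have degrees $n_\pm$ and the common leading coefficient $\det\mathbb L$. The remaining conditions are $\hat F_\pm=F_\pm\det\mathbb L$.

The $n+1$ coefficients of $\hat F_\pm$ are affine in each $\nu_s$. They define a rational map $(\mathbb P^1)^n\dashrightarrow\mathbb P^n$ by sections of $\mathcal O(1,\dots,1)$. Its degree is $\deg\pi$, because the free points are generic. The Segre variety has degree $n!$. By the refined Bézout theorem [Ful, §12.3], $\deg\pi\le n!$, with equality exactly when there is no base point.

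*Suppose $n>m$.* There is a relation $\sum\xi_sv_s=0$ with all $\xi_s\ne0$. Choose $\nu$ so that $\mathbb L\xi=0$. Since also $\Gamma\xi=0$, both determinants vanish identically, and $\nu$ is a base point.

*Suppose $n\le m$.* Now $\Gamma$ is an arbitrary matrix. Absence of base points is an open condition, so one example suffices.

Let $\Gamma_{PP}$ and $\Gamma_{ZZ}$ be the diagonal blocks of $\Gamma$, extended by zero. For $l\ge0$, let $\Delta_l$ be the part of $\det(\mathbb L-\Gamma_{ZZ})$ of degree $l$ in $\Gamma_{ZZ}$. Define $\Delta_{-l}$ in the same way from $\det(\mathbb L+\Gamma_{PP})$. The coefficient of $z^{n_\pm-l}$ in $\hat F_\pm$ equals $\Delta_{\pm l}$ plus terms of lower degree in these blocks. If we multiply both blocks by a large constant, the rescaled coefficients tend to the $\Delta_l$. It is therefore enough to show that $\Delta_{-n_-},\dots,\Delta_{n_+}$ have no common zero.

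Expansion in principal minors gives
$$\Delta_l=\sum_{S}\mu_S\prod_{s\in D\setminus S}\nu_s,$$
where $S$ runs over the subsets of $D$ of *level* $|S\cap Z|-|S\cap P|=l$. Here $\mu_S$ is a principal minor at $\nu=0$. It is nonzero for generic $\Gamma$, since its prescribed zero blocks are diagonal blocks of at most half its size.

At any point of $(\mathbb P^1)^n$, the sets $S$ whose homogenized monomial is nonzero form an interval of the Boolean lattice. This interval has exactly one member of maximal level $l$. Hence $\Delta_l\neq0$ at that point. ∎

### 4.4. Deformations that keep the selected eigenvectors

Now let $0<r=\rho<m$, and let $A$ be generic. Put $G=G_{\mathcal C}$ and $G'=G_{N\setminus\mathcal R}$. Both are isomorphic to $\mathcal O(1)^\rho\oplus\mathcal O^{m-\rho}$. They agree at the single points, while $G\subset G'$ at the free points and $G\supset G'$ at the double points.

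Let the $\rho$ columns of $f(z)$ be a basis of $H^0(G'(-\infty))$. Let the $m-\rho$ rows of $g(z)$ be a basis of $\operatorname{Hom}(G,\mathcal O)$. Then
$$\operatorname{Hom}(G,G'(-\infty))=\{f\,\Xi\,g\},\qquad gf=\sum_{j\in\Phi}\frac{R_j}{z-t_j},$$
where $\Xi$ runs over the constant $\rho\times(m-\rho)$ matrices and $\operatorname{rank}R_j\le1$.

**Lemma 4.4.** Up to the choice of bases, $(R_j)_{j\in\Phi}$ is a generic tuple of rank-one matrices. The same holds after exchanging $G$ with $G'$ and $\Phi$ with $D$.

*Proof.* Fix $G$. Then $G'$ is determined by generic lines $x_j$ at $\Phi$ and generic hyperplanes $y_s$ at $D$. Let $\hat G$ be the upper modification of $G$ along the $x_j$. Since $H^1(G(-\infty))=0$, the sections of $\hat G(-\infty)$ have arbitrary principal parts, and they form a vector bundle over the space of all $x$.

Consider the triples $(x,f,y)$ in which $f$ is a $\rho$-tuple of such sections whose values at each $t_s$, $s\in D$, are independent and lie in $y_s$. Generic $(x,y)$ occur in such a triple. Indeed, a basis of $H^0(G'(-\infty))$ spans a $\rho$-dimensional subspace of $G'|_{t_s}$, which misses the generic line $\ker(G'|_{t_s}\to G|_{t_s})$.

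The triples form a bundle of projective spaces over a nonempty open set of pairs $(x,f)$, so they form an irreducible variety. This variety dominates the space of rank-one tuples $(R_j)$, because $g$ is surjective on fibres. It also dominates the space of pairs $(x,y)$, which proves the claim. The second statement follows in the same way from §2.2. ∎

Using $H^1(G(-\infty))=0$ again, split $f=f_++f_-$ with $f_\pm$ a tuple of sections of $G_{\mathcal C\cup\Phi_\pm}(-\infty)$. Put
$$K_\pm=gf_\pm=\sum_{j\in\Phi_\pm}\frac{R_j}{z-t_j},\qquad M_\pm=\mathbf 1\mp f_\pm\Xi g,\qquad A_\Xi=M_-M_+^{-1}A,$$
$$F_\pm^\Xi=F_\pm\det M_\pm=F_\pm\det(\mathbf 1\mp\Xi K_\pm).$$
The $F_\pm^\Xi$ are monic polynomials of degrees $n_\pm$.

**Lemma 4.5.** Suppose $F^\Xi_\pm$ are close to $F_\pm$. Then $A_\Xi$ is a Lax matrix whose free points have moved to the roots of $F_\pm^\Xi$. Its other singular points, its selected eigenvectors and its residues at the double points are those of $A$. The map $\Xi\mapsto A_\Xi$ is an injective immersion.

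*Proof.* The matrix $M_\pm$ is an automorphism of $G$ away from the roots of $F_\pm F^\Xi_\pm$, and it equals $\mathbf 1$ at $\infty$. So near every single or double point, $M=M_-M_+^{-1}$ preserves $G$.

At a single point, $G$ is either $A\mathcal O^m$ or $\mathcal O^m$. Accordingly $A_\Xi\mathcal O^m=A\mathcal O^m$ or $A_\Xi^{-1}\mathcal O^m=A^{-1}\mathcal O^m$. In each case this says that the type of the singularity and the selected eigenvector are unchanged.

At a double point, $M-\mathbf 1=f\Xi gM_+^{-1}$ maps $G_s^+$ into $G_s^-$. So $M$ preserves both lattices, and the residue is unchanged.

Near a free zero, $G=A\mathcal O^m$ and $M_-G\subset\mathcal O^m$, so $A_\Xi$ is holomorphic. Likewise $A_\Xi^{-1}$ is holomorphic near a free pole. The determinant locates the new zeros and poles.

Finally, $M-\mathbf 1=f(\mathbf 1-\Xi K_+)^{-1}\Xi g$, and $f,g$ have full rank. Thus $\Xi$ is recovered from $A_\Xi$ as the value of the middle factor at $\infty$. ∎

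In particular, each solution of the $n$ equations
$$\det(\mathbf 1-\Xi K_+)\equiv1,\qquad\det(\mathbf 1+\Xi K_-)\equiv1 \tag{4.1}$$
gives a point in the fibre of $\pi$ through $A$. This is a pole placement problem for two linear systems with a common feedback $\Xi$.

**Lemma 4.6.** Let $n=\rho(m-\rho)$ and $\rho\le m-\rho$. For generic $t_j$ and $R_j$, the system (4.1) has $\deg\operatorname{Gr}(\rho,m)$ solutions, counted with multiplicity.

*Proof.* Write $K_\pm=\gamma_\pm(z-\Lambda_\pm)^{-1}\beta_\pm$. Up to conjugation, $(\Lambda_\pm,\beta_\pm,\gamma_\pm)$ are generic matrices, with $\Lambda_\pm$ of size $n_\pm$. Represent a point of the Grassmannian by a $\rho\times m$ matrix $(\Xi_0\,|\,\Xi_1)$ with $\Xi_0$ square, and put
$$\chi_\pm(z)=\det\begin{pmatrix}\Xi_0&\pm\Xi_1\gamma_\pm\\ \beta_\pm&z-\Lambda_\pm\end{pmatrix}=F_\pm\det(\Xi_0\mp\Xi_1K_\pm).$$
The equations $\chi_\pm=F_\pm\det\Xi_0$ are $n$ hyperplane sections, and they restrict to (4.1) on the affine chart $\det\Xi_0\neq0$. A solution outside this chart has $\chi_+=\chi_-=0$. If there is none, the intersection is both projective and affine, hence finite, and it has the required degree.

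It suffices to show that $\chi_+=\chi_-=0$ has codimension at least $n+1$ in the space of all the matrices involved, since $\dim\operatorname{Gr}(\rho,m)=n$. The substitution
$$\Xi_1\mapsto\Xi_1+\Xi_0\Theta,\qquad\Lambda_\pm\mapsto\Lambda_\pm\mp\beta_\pm\Theta\gamma_\pm$$
preserves $\chi_\pm$. As $\rho\le m-\rho$, we may therefore work where $\Xi_1$ has rank $\rho$. There the blocks $\Xi_1\gamma_\pm$ are arbitrary.

We are left with homogeneous equations on two square matrices sharing the corner $\Xi_0$, namely the matrices displayed above at $z=0$. We exhibit a linear subspace of dimension $n+1$ that meets their solution set only at the origin.

Take the Hankel matrix $(\lambda_{i+j-1-\rho})$ with $-n_-<i,j\le\rho+n_+$, where $\lambda_l=0$ unless $-n_-\le l\le n_+$. Use its block $i,j\ge1$ for $\chi_+$ and its block $i,j\le\rho$ for $\chi_-$, with $\Xi_0$ their overlap. Let $l$ be the largest index with $\lambda_l\neq0$. If $l\ge0$, the first block is an antitriangular matrix of size $\rho+l$ bordered by zeros. The coefficient of $z^{n_+-l}$ in $\chi_+$ is then $\pm\lambda_l^{\rho+l}\ne0$. If $l<0$, the mirror argument with the smallest such index gives $\chi_-\ne0$. ∎

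### 4.5. Completion of the proof

*Proof of Theorem 4.1(1).* For $\rho=0$ this follows from Lemma 4.3 and $\delta(0;0,0)=1$. So let $r=\rho>0$.

If $n<\rho(m-\rho)$, the solution set of (4.1) has positive dimension at $\Xi=0$. The fibre through a generic $A$ is then infinite, so $\pi$ is not dominant.

Let $n=\rho(m-\rho)$. Generic rank-one matrices span the space of all matrices, and $\operatorname{res}_{t_j}\operatorname{tr}(f\Xi g)=\operatorname{tr}(\Xi R_j)$. Lemma 4.4 therefore gives two facts:

- the residues of the trace at $\Phi$ are linear coordinates on $\operatorname{Hom}(G,G'(-\infty))$;
- the residues of the trace at $D$ are linear coordinates on $\operatorname{Hom}(G',G(-\infty))$.

Let $\dot A\in\ker\mathrm d\pi$ and $\phi=\dot AA^{-1}$. Then $\operatorname{tr}\phi=0$ and $\phi(\infty)=0$. At a free zero $\dot A$ is holomorphic, and at a free pole the derivative of $A^{-1}$ is holomorphic. In both cases $\phi G_s^-\subset G_s^+$. A stationary column means $\phi G_s^+\subset G_s^+$, and a stationary row means $\phi G_s^-\subset G_s^-$.

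Thus $\phi$ maps $G$ to $G'(-\infty)$ away from $D$. At $s\in D$ it acts on $G_s^+/G_s^-$ by a scalar $\epsilon_s$. For $\psi\in\operatorname{Hom}(G',G(-\infty))$, the function $\operatorname{tr}(\phi\psi)$ is $O(z^{-2})$ at infinity and has poles only at $D$. The residue theorem gives
$$\sum_{s\in D}\epsilon_s\operatorname{res}_{t_s}\operatorname{tr}\psi=0 .$$
By the second fact, all $\epsilon_s$ vanish. So $\phi\in\operatorname{Hom}(G,G'(-\infty))$, and the first fact gives $\phi=0$. Hence $\pi$ is dominant.

By Lemma 4.2 we may assume $\rho\le m-\rho$. The generic fibre is reduced, so Lemma 4.5 shows that the solutions of (4.1) are simple and give distinct points of it. Lemmas 4.4 and 4.6 now yield $\deg\pi\ge\deg\operatorname{Gr}(\rho,m)$. Lemma 4.3 extends this to all larger $n$. ∎

*Proof of Theorem 4.1(3).* For $\rho=0$, part (2) gives degree $1$ when $n\le1$ and degree $2$ when $n=2$. Lemma 4.3 covers $n>2$. For $2\le\rho\le m-2$ the Grassmannian has degree at least $2$, so part (1) rules out degree $1$. By symmetry only $\rho=1$ remains. By part (1) and Lemma 4.3, it suffices to treat $n=m-1$ and $n=m$.

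*The case $n=m-1$.* The standard selection has $k=m$, and $\pi$ is dominant. For generic $A$ the matrix $X$ is invertible, so we take $X=\mathbf 1$ and $u_s=v_s$. The pair $(\Lambda,\Lambda^\times)$ is then determined by $A$.

For $s\in D$, formula (2.2) prescribes $w_sv_{s'}$ for the $m$ other indices $s'\in\mathcal C$. So the $m-1$ independent rows $w_s$ are the same for all points of the fibre. The conditions that $v_s,w_s$ be eigenvectors with eigenvalue $t_s$, and that $w_s(\Lambda-\Lambda^\times)=h_s$, are affine-linear in $(\Lambda,\Lambda^\times)$.

For two points of the fibre, the differences of the $\Lambda$'s and of the $\Lambda^\times$'s are annihilated by every $w_s$, so they have rank at most one. Both characteristic polynomials are then affine along the line joining the two points, and hence constant. The whole line lies in the finite fibre, so the two points coincide. Thus $\deg\pi=1$.

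*The case $n=m=2$.* Choose a pole $i$ and a zero $j$, one single and the other free, and multiply $A$ by $(z-t_i)/(z-t_j)$. For $2\times2$ matrices this turns the pole into a zero and the zero into a pole. At these two points it exchanges columns and rows, by taking annihilators. So $r$ changes by one and $n$ is unchanged. Part (2) gives $\deg\pi=2$.

*The case $n=m\ge3$.* By Lemma 4.2 we may assume that $r=1$, that $n_-\ge2$, and that all double points are poles. Suppose $\deg\pi=1$. Fix the selected vectors and the non-free points generically, and let $(F_+,F_-)$ vary in its affine space $\mathbb C^m$. Write the residue of the unique solution at $s\in D$ as $\lambda_sv_sh_s$. The $\lambda_s$ are nonzero rational functions on $\mathbb C^m$.

By the remark after Lemma 4.3 and the case $n=m-1$, the function $\lambda_s$ vanishes on the hyperplane $F_-(t_s)=0$. In particular it is nonconstant.

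Since $\rho=1$, the map $\Xi\mapsto(F_+^\Xi,F_-^\Xi)$ is affine, and it is injective by Lemma 4.4. By Lemma 4.5, every generic point of $\mathbb C^m$ therefore lies on a hyperplane on which all the $\lambda_s$ are constant. The hyperplanes on which one fixed $\lambda_s$ is constant form a one-parameter algebraic family. Only one of them passes through a generic point, because the level set is smooth there. So this family is a curve of degree one in the dual projective space, that is, a pencil.

Every $\lambda_s$ is then a rational function of the parameter of the pencil. Hence all the hyperplanes $F_-(t_s)=0$, $s\in D$, belong to it. But $n_-\ge2$ and $|D|\ge3$, so three of their equations are linearly independent. This contradiction shows that $\deg\pi\ge2$. ∎

## 5. Conclusions

The cube is the first member of a family of hypersimplex diagrams. These encode all factorizations of a Lax matrix and the generating functions relating them. Whether $2k$ eigenvectors at the zeros and poles form a coordinate system depends on only two numbers: the number of double points, and the imbalance between columns and rows modulo $m$.

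Two questions remain open. When $\rho\neq0$ or $n>m$, we have in general only bounded $\deg\pi$, and an exact formula would be desirable. We have also not examined whether the degree can drop at special positions of the zeros and poles.
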